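\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Maximizing network synchronization by phase modulation at every coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase lags matched to the natural frequencies can synchronize an oscillator network perfectly, but only if the coupling is strong enough to lock every oscillator. Here we find the best lags at every coupling strength, for large networks with good expansion and any bounded, symmetric, unimodal frequency density. The largest order parameter is the root of an explicit scalar equation. We prove that no assignment of constant node lags exceeds this value along any trajectory, stationary or not, and that a spectrally stable state attains it. Optimal modulation removes the synchronization threshold, which is replaced by an exponential law like that for the gap of a superconductor. We also obtain the exact optimum when the lags are limited in size and applied to a fraction of the nodes. The threshold remains zero however small the size and the fraction are.
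\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Power grids, laser arrays and neuronal populations consist of oscillators that must act together in spite of their differences. Coupling is a limited resource in such systems, so a basic design problem is to obtain as much coherence as possible from a given coupling strength.

The usual setting for this problem is the Kuramoto model~\cite{Kuramoto}, in which coherence appears once the coupling passes a threshold set by the spread of the natural frequencies. Most optimization strategies either move the oscillators among the nodes~\cite{Skardal} or redistribute the links and their weights~\cite{Pando,Mikaberidze}. A complete redesign of the network can even remove the threshold~\cite{Mikaberidze}. Both kinds of strategy require the system to be rebuilt.

Phase lags offer a way to leave the network as it is. Lohe~\cite{Lohe}, Brede and Kalloniatis~\cite{Brede}, and Kundu \emph{et al.}~\cite{Kundu} showed that lags and natural frequencies can be made to compensate each other. Fan, Lai, Qu, and Wang~\cite{Fan} proposed the rule $\alpha_j=\arcsin(\beta\omega_j)$, which advances the onset of synchronization and gives perfect synchrony at the coupling $K=1/\beta\ge\max_j|\omega_j|$. Later work minimized the cost of such tuning in the linearized model~\cite{Rosell}, extended the compensation to higher harmonics~\cite{Chowdhury}, and used lags to merge clusters of inertial oscillators~\cite{Yi}. These studies either aim at a fully locked state or examine a particular rule. To our knowledge they leave the following question open: when the coupling is too weak to lock all the oscillators, how much synchrony can phase lags produce, and which lags produce it?

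We answer this question exactly in the limit of large networks. The optimal lags align the drifting oscillators as well as the locked ones, and they sustain coherence at every $K>0$. The gain is large. For the frequency distribution simulated in Ref.~\cite{Fan} and $K=1$, the rule of that paper leaves every trajectory incoherent, whatever $\beta$ is, while the optimal lags give an order parameter above $2/3$. The main difficulty is to prove optimality. With arbitrary lags the system may have several clusters, a pulsating mean field or chaos, so it is not enough to compare stationary states. Our bound covers all trajectories and assumes no ansatz.

In Sec.~\ref{sec:model}, we define the model and the optimal modulation and state the main results. In Sec.~\ref{sec:theory}, we prove them. In Sec.~\ref{sec:application}, we work out two frequency distributions. In Sec.~\ref{sec:partial}, we solve the problem of partial modulation and compare with the rule of Ref.~\cite{Fan}. Section~\ref{sec:discussion} discusses the scope of the results.

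\section{Model and phenomena}\label{sec:model}

We study the model of Ref.~\cite{Fan},
\begin{equation}\label{eq:model}
\dot\theta_j=\omega_j+\frac{K}{d_j}\sum_{k=1}^N a_{jk}\sin(\theta_k-\theta_j-\alpha_j),\qquad j=1,\dots,N .
\end{equation}
Here $K>0$, and $\{a_{jk}\}$ is the adjacency matrix of a simple undirected graph with degrees $d_j\ge1$ and mean degree $\bar d$. The constant lags $\alpha_j\in[-\pi,\pi]$ may depend in any way on the graph and on all the frequencies. The $\omega_j$ are independent of each other and of the graph. Their density $g$ is bounded, even, and nonincreasing in $|\omega|$. Such a density is a superposition of rectangles,
\begin{equation}\label{eq:layer}
g(\omega)=\int \mathbf 1_{\{|\omega|<L\}}\,\sigma(dL),\qquad \int\sigma(dL)=g(0),\qquad \int 2L\,\sigma(dL)=1,
\end{equation}
where $\sigma=-dg$ is a positive measure on $(0,\infty)$.

We measure synchrony by the degree-weighted order parameter~\cite{Restrepo},
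\begin{equation}
Z=\sum_j c_je^{i\theta_j},\qquad c_j=\frac{d_j}{N\bar d},\qquad R_T=\langle|Z|^2\rangle^{1/2},
\end{equation}
where $\langle\cdot\rangle$ is the time average over $[0,T]$. On a regular graph $Z$ is the ordinary order parameter. Any upper bound on $R_T$ also bounds $\langle|Z|\rangle$.

The matrix $P_{jk}=a_{jk}/d_j$ is self-adjoint for the weights $c_j$. Let $\varepsilon_N$ be its norm on the vectors orthogonal to the constants. We call a sequence of networks \emph{expanding} if $\varepsilon_N\to0$. Examples are globally connected networks, and random networks with prescribed expected degrees, scale-free or not, whose smallest expected degree grows faster than $\ln N$~\cite{Chung}. These examples also have $\bar d\to\infty$.

The form of the optimal lags is suggested by the stationary states. In a constant mean field $KZ=h>0$, the shifted phase $\varphi=\theta+\alpha$ obeys $\dot\varphi=\omega-h\sin\varphi$. For $|\omega|\le h$ it locks at $\arcsin(\omega/h)$. For $|\omega|>h$ it drifts, with stationary density $\sqrt{\omega^2-h^2}/(2\pi|\omega-h\sin\varphi|)$. In either case the mean of $e^{i\varphi}$ is $S(\omega/h)$, where~\cite{Sakaguchi,Omelchenko}
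\begin{equation}\label{eq:S}
S(x)=\begin{cases}\sqrt{1-x^2}+ix,&|x|\le1,\\ i\sgn(x)\,m(x),&|x|>1,\end{cases}
\qquad
m(x)=|S(x)|=\begin{cases}1,&|x|\le1,\\ |x|-\sqrt{x^2-1},&|x|>1.\end{cases}
\end{equation}
A lag profile $\alpha(\omega)$ thus has a stationary state with $Z=h/K$ if it satisfies the known self-consistency condition~\cite{Vlasov}
\begin{equation}\label{eq:sc}
\frac hK=\int e^{-i\alpha(\omega)}S(\omega/h)\,g(\omega)\,d\omega .
\end{equation}
Without lags, the drifting oscillators at $\omega$ and $-\omega$ cancel in this integral. Lags of $\pm\pi/2$ make them add. Aligning all contributions gives
\begin{equation}\label{eq:gap}
\frac{h_*}{K}=F(h_*),\qquad F(h)=\int m(\omega/h)\,g(\omega)\,d\omega,\qquad R_*=\frac{h_*}{K},
\end{equation}
and the modulation scheme
\begin{equation}\label{eq:lag}
\alpha_*(\omega)=\begin{cases}\arcsin(\omega/h_*),&|\omega|\le h_*,\\ (\pi/2)\sgn\omega,&|\omega|>h_*.\end{cases}
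\end{equation}
If the frequencies lie in $[-K,K]$, then $R_*=1$ and Eq.~(\ref{eq:lag}) is the known rule with $\beta=1/K$. Otherwise $R_*<1$. Our main result is that $R_*$ is the optimum over all lags and all motions.

\begin{result}[exact optimum]\label{res:main}
For every $K>0$, Eq.~(\ref{eq:gap}) has exactly one positive root $h_*$.

(a) On expanding networks, for every $\delta>0$ and every sequence $T_N\to\infty$,
\begin{equation}
\Pr\Big\{\sup_{\alpha_1,\dots,\alpha_N}\ \sup_{\theta(0)}\ \sup_{T\ge T_N}R_T>R_*+\delta\Big\}\longrightarrow0 .
\end{equation}

(b) On any network, take $\alpha_j=\alpha_*(\omega_j)$ and draw the shifted initial phases independently from the stationary laws above, with $h=h_*$. Then
\begin{equation}\label{eq:attain}
\mathbb E\,|Z(t)-R_*|\le e^{2Kt}\big/\sqrt{\bar d}\qquad\text{for all }t\ge0 .
\end{equation}
\end{result}

When $\bar d\to\infty$, part (b) with $T_N=(\ln\bar d)/(8K)$ gives $R_{T_N}\to R_*$ in probability. The constant in part (a) therefore cannot be lowered.

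Since $m(x)\simeq1/(2|x|)$ for large $|x|$, the aligned drifting oscillators contribute about $h\,g(0)\ln(1/h)$ to $F(h)$. This exceeds $h/K$ for small $h$, however weak the coupling is.

\begin{result}[no threshold]\label{res:weak}
As $K\to0$, $K\ln R_*\to-1/g(0)$. If $\ln\ell=g(0)^{-1}\int\ln L\,\sigma(dL)$ is finite, then
\begin{equation}\label{eq:bcs}
R_*=[1+o(1)]\,\frac{2e^{3/2}\ell}{K}\,\exp\Big[-\frac1{Kg(0)}\Big].
\end{equation}
\end{result}

The same logarithmic mechanism produces the gap in the theory of superconductivity~\cite{BCS}. Lags near $\pi/2$ are usually associated with a loss of stability, but that does not happen here.

\begin{result}[stability]\label{res:stab}
Consider the continuum limit of the globally connected network with the lags (\ref{eq:lag}). For every $K>0$, the state $Z=R_*$ is spectrally stable, in the sense that no perturbation of the order parameter grows exponentially under the linearized dynamics. The incoherent state is linearly unstable.
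\end{result}

\section{Theoretical analysis}\label{sec:theory}

To prove Result~\ref{res:main}(a), we treat the mean field as an arbitrary signal of given mean power and show that a constant signal draws the largest response from the population. The response is described by an analytic function of the natural frequency.

The matrix $\{P_{jk}-c_k\}$ has norm $\varepsilon_N$ and diagonal entries $-c_j$, so $\max_jc_j\le\varepsilon_N$. By the law of large numbers,
\begin{equation}\label{eq:emp}
\sum_jc_j\delta_{\omega_j}\longrightarrow g(\omega)\,d\omega
\end{equation}
weakly, in probability. Every subsequence has a further subsequence along which this holds almost surely. For upper bounds it therefore suffices to treat deterministic frequencies that satisfy Eq.~(\ref{eq:emp}).

\subsection{Response to an arbitrary mean field}

Put $z_j=e^{i(\theta_j+\alpha_j)}$, $H=KZ$ and $H_j=K\sum_kP_{jk}e^{i\theta_k}$. Equation~(\ref{eq:model}) becomes
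\begin{equation}\label{eq:z}
\dot z_j=i(\omega_j+e_j)z_j+\tfrac12(H-\bar Hz_j^2),\qquad e_j(t)=\im[(H_j-H)\bar z_j],
\end{equation}
where $|H|\le K$ and $\sum_jc_je_j^2\le K^2\varepsilon_N^2$. Let $h=KR_T$ and $w_j=\langle\bar Hz_j\rangle$. Averaging $\bar HZ$ gives the exact balance
\begin{equation}\label{eq:balance}
\frac{h^2}{K}=\sum_jc_je^{-i\alpha_j}w_j .
\end{equation}

We now drive a fictitious oscillator of complex frequency $\lambda=x+iy$, $y>0$, by the same field:
\begin{equation}\label{eq:probe}
\dot\zeta=i\lambda\zeta+\tfrac12(H-\bar H\zeta^2),\qquad\zeta(0)=0,\qquad u(\lambda)=\langle\bar H\zeta\rangle .
\end{equation}
Continuation in the frequency is borrowed from Ott and Antonsen~\cite{OA}, and $u$ is a finite-time analog of the complex rotation number of Johnson and Moser~\cite{JM}. The variable $\zeta$ is only a probe and places no restriction on the actual phases. Let $\mathcal U_h$ be the set of analytic functions on the upper half plane that satisfy
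\begin{equation}\label{eq:class}
|u|\le h,\qquad (h^2-|u|^2)\re u\ge2y|u|^2 .
\end{equation}

\begin{lemma}\label{lem:class}
The probe satisfies $|\zeta|\le r_y<1$, where $r_y$ depends only on $y$ and $K$. Moreover, $u\in\mathcal U_h$.
\end{lemma}

\begin{proof}
Equation~(\ref{eq:probe}) gives
\[
\frac{d}{dt}|\zeta|^2=-2y|\zeta|^2+(1-|\zeta|^2)\re(\bar H\zeta).
\]
Hence $|\zeta|$ cannot pass the root $r_y\in(0,1)$ of $2yr=K(1-r^2)$. The solution exists on $[0,T]$ and is analytic in $\lambda$. Put $n=\langle|\zeta|^2\rangle<1$. Dividing by $1-|\zeta|^2$, averaging, and using Jensen's inequality, we get
\[
\re u=2y\Big\langle\frac{|\zeta|^2}{1-|\zeta|^2}\Big\rangle-\frac{\ln(1-|\zeta(T)|^2)}{T}\ge\frac{2yn}{1-n}.
\]
The Cauchy--Schwarz inequality gives $|u|^2\le h^2n$, and Eq.~(\ref{eq:class}) follows.
\end{proof}

\subsection{A constant field gives the largest response}

The next statement combines a half-plane form of Littlewood's subordination principle with the rearrangement argument of Hardy and Littlewood. The classical theorems of function theory that we use can be found in Ref.~\cite{Duren}. In particular, a bounded analytic function has nontangential boundary values $u(\omega)$ at almost every real $\omega$. We write $a_+=\max(a,0)$.

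\begin{lemma}\label{lem:major}
Let $\Phi:\mathbb C\to\mathbb R$ be convex with $\Phi(0)=0$. Suppose that $M(x)=\Phi(S(x))$ is nonnegative, even, and nonincreasing in $|x|$ on the real line. Then, for $h>0$ and $u\in\mathcal U_h$,
\begin{equation}\label{eq:major}
\int\Phi\big(u(\omega)/h\big)\,g(\omega)\,d\omega\le\int M(\omega/h)\,g(\omega)\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
The case $u\equiv0$ is trivial. Otherwise, Eq.~(\ref{eq:class}) and the minimum principle for $\re u$ show that $v=u/h$ takes its values in the half disk $\{|v|<1,\ \re v>0\}$. The map $v\mapsto(v-1/v)/(2i)$ takes this half disk conformally onto the upper half plane. Its inverse tends to $0$ at infinity and extends continuously to the real line, where it equals $S$. We denote the inverse by $S$ as well. Thus
\[
v=S(\phi/h),\qquad \phi=\frac{h}{2i}\Big(v-\frac1v\Big),\qquad
\im\phi=\frac{(h^2-|u|^2)\re u}{2|u|^2}\ge y .
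\]

For real $\xi$, the function $k_\xi(\lambda)=\im[1/(\xi-\phi(\lambda))]$ is positive and harmonic, and $k_\xi\le1/\im\phi\le1/y$. By the Herglotz theorem, $k_\xi(\lambda)=\int y|\lambda-s|^{-2}\rho(ds)$ for a positive measure $\rho$ of mass $\lim_{y\to\infty}y\,k_\xi(iy)\le1$. Consequently,
\begin{equation}\label{eq:mass}
\int k_\xi(x+iy)\,dx\le\pi .
\end{equation}

Fix $\tau>0$ and put $Q(\lambda)=[\Phi(S(\lambda/h))-\tau]_+$. This function is subharmonic, continuous up to the real line, and zero for large $|\lambda|$. It is therefore bounded by its Poisson integral, which gives
\[
[\Phi(v(\lambda))-\tau]_+=Q(\phi(\lambda))\le\frac1\pi\int k_\xi(\lambda)\,Q(\xi)\,d\xi .
\]
Integrate over $x$, apply Eq.~(\ref{eq:mass}), and let $y\to0$ with Fatou's lemma. The outcome is
\[
\int[\Phi(v(\omega))-\tau]_+\,d\omega\le\int[M(\omega/h)-\tau]_+\,d\omega .
\]
Now take $\tau=M(L/h)$, or let $\tau\downarrow0$ if this number vanishes. By the monotonicity of $M$,
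\[
\int_{-L}^L\Phi(v)\,d\omega\le2L\tau+\int[M(\omega/h)-\tau]_+\,d\omega=\int_{-L}^LM(\omega/h)\,d\omega .
\]
Integration against $\sigma(dL)$ gives Eq.~(\ref{eq:major}).
\end{proof}

\subsection{From the probe to the network}

The actual oscillators start from arbitrary phases and feel the errors $e_j$. We compare them with the probe by an estimate that does not deteriorate as $T$ grows.

\begin{lemma}\label{lem:compare}
There is a constant $C_y$, depending only on $y$ and $K$, such that for both $w'=w_j$ and $w'=-\bar w_j$,
\begin{equation}\label{eq:compare}
\re\frac{i\,[u(\lambda)-w']}{\lambda-\omega_j}\ge-1-C_y\Big(\langle|e_j|\rangle+\frac1T\Big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$ and put $X=\zeta\bar z$, so that $|X|\le r_y$ and $X(0)=0$. Equations~(\ref{eq:z}) and (\ref{eq:probe}) give
\[
\dot X=i(\lambda-\omega-e)X+\tfrac12(\bar H\zeta+H\bar z)(1-X).
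\]
Dividing by $1-X$ and averaging, we obtain
\[
\frac{i(u+\bar w)}{\lambda-\omega}=\Big\langle\frac{2X}{1-X}\Big\rangle-\frac{2}{\lambda-\omega}\Big[\Big\langle\frac{eX}{1-X}\Big\rangle+\frac iT\ln\big(1-X(T)\big)\Big].
\]
Since $\re[2X/(1-X)]\ge-1$ and $|\lambda-\omega|\ge y$, this proves the case $w'=-\bar w$.

For the other case we reverse time. The functions $\tilde z(t)=-\overline{z(T-t)}$, $\tilde H(t)=\overline{H(T-t)}$ and $\tilde e(t)=e(T-t)$ again satisfy the differential equation in (\ref{eq:z}), and $\tilde w=-\bar w$. It remains to show that the probe $\tilde\zeta$ driven by $\tilde H$ gives the same function $u$. Put $\psi(t)=\tilde\zeta(T-t)$. Then $\tilde u=\langle H\psi\rangle$, $\psi(T)=0$, and $\dot\psi=-i\lambda\psi-\frac12(\bar H-H\psi^2)$. Hence
\[
\frac{d}{dt}\ln(1+\zeta\psi)=\tfrac12(H\psi-\bar H\zeta).
\]
The product $\zeta\psi$ has modulus less than one and vanishes at $t=0$ and $t=T$. Averaging gives $\tilde u=u$.
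\end{proof}

\begin{lemma}\label{lem:limit}
Take any sequence of solutions on expanding networks for which Eq.~(\ref{eq:emp}) holds, $T\to\infty$, and $KR_T\to h>0$. Along a subsequence, $\sum_jc_j\delta_{(\omega_j,\alpha_j,w_j)}$ converges weakly to a law $\mu$ with frequency marginal $g$, and
\begin{equation}\label{eq:limbal}
\frac{h^2}{K}=\int\re(e^{-i\alpha}w)\,d\mu .
\end{equation}
Moreover, there is $u\in\mathcal U_h$ such that, $\mu$-almost surely,
\begin{equation}\label{eq:dom}
\im w=\im u(\omega),\qquad|\re w|\le\re u(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Add $\langle|e_j|\rangle$ as a fourth coordinate. The laws are tight, because Eq.~(\ref{eq:emp}) holds and the other coordinates are bounded. The probe functions are bounded by $K$. We can therefore choose a subsequence along which the laws converge weakly and, by Montel's theorem, the probe functions converge locally uniformly. Equations~(\ref{eq:balance}) and (\ref{eq:class}) pass to the limit, which gives Eq.~(\ref{eq:limbal}) and $u\in\mathcal U_h$.

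The fourth coordinate has mean at most $K\varepsilon_N$, so it vanishes on the support of the limit. Every point of that support is a limit of atoms of the approximating laws. At every such point, Lemma~\ref{lem:compare} gives
\[
\re\frac{i[u(\lambda)-w']}{\lambda-\omega}\ge-1\qquad\text{for all }\lambda\text{ with }y>0\text{ and for }w'\in\{w,-\bar w\}.
\]
Since $\omega$ has a density, $u$ has a nontangential limit at $\omega$ almost surely. Set $\lambda=\omega+ire^{i\gamma}$ with $|\gamma|<\pi/2$, multiply by $r$, and let $r\to0$. We find $\re\{e^{-i\gamma}[u(\omega)-w']\}\ge0$ for all such $\gamma$. Thus $u(\omega)-w'$ is real and nonnegative for both choices of $w'$, which is Eq.~(\ref{eq:dom}).
\end{proof}

\subsection{The optimal order parameter}

We first solve Eq.~(\ref{eq:gap}). By Eq.~(\ref{eq:layer}),
\begin{equation}\label{eq:I}
\frac{F(h)}h=\int I(L/h)\,\sigma(dL),\qquad
I(x)=2\int_0^xm=\begin{cases}2x,&x\le1,\\ \frac32+\operatorname{arcosh}x+\frac12m(x)^2,&x\ge1.\end{cases}
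\end{equation}
Write $\ln_+x=(\ln x)_+$. Since $m(x)\ge1/(2x)$ for $x\ge1$,
\begin{equation}\label{eq:Ibound}
I(x)-\ln_+x\ \text{ increases from }0\text{ to }\tfrac32+\ln2 .
\end{equation}
It follows that $F(h)/h$ is continuous, is strictly decreasing, and diverges as $h\to0$. It tends to zero as $h\to\infty$ because $F\le1$. The root $h_*$ therefore exists and is unique.

\begin{proof}[Proof of Result~\ref{res:main}(a)]
If the claim fails, there is a sequence as in Lemma~\ref{lem:limit} with $h>h_*$. Equation~(\ref{eq:dom}) gives $|w|\le|u(\omega)|$. By Eq.~(\ref{eq:limbal}) and Lemma~\ref{lem:major} with $\Phi(v)=|v|$,
\[
\frac{h^2}{K}\le\int|u(\omega)|\,g(\omega)\,d\omega\le hF(h).
\]
Thus $F(h)/h\ge1/K$, which contradicts $h>h_*$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:main}(b)]
The argument works for any profile $\alpha(\omega)$ and any $h>0$ satisfying Eq.~(\ref{eq:sc}), with $h/K$ in place of $R_*$. Let $\varphi_j$ solve $\dot\varphi_j=\omega_j-h\sin\varphi_j$ with $\varphi_j(0)=\theta_j(0)+\alpha_j$. At each time, the variables $e^{i(\varphi_j-\alpha_j)}$ are independent, with modulus one and mean $h/K$. Put $\Delta_j=|\theta_j+\alpha_j-\varphi_j|$. Then
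\[
\Delta_j(t)\le\int_0^t\big(h\Delta_j+|H_j-h|\big)\,dt',\qquad
\mathbb E|H_j-h|\le K\sum_kP_{jk}\,\mathbb E\Delta_k+Kd_j^{-1/2}.
\]
We have $h\le K$, $\sum_jc_jP_{jk}=c_k$, and $\sum_jc_jd_j^{-1/2}\le\bar d^{-1/2}$. Hence $\Delta=\sum_jc_j\mathbb E\Delta_j$ satisfies $\Delta(t)\le\int_0^t(2K\Delta+K\bar d^{-1/2})\,dt'$. Gronwall's inequality gives $\Delta\le(e^{2Kt}-1)/(2\sqrt{\bar d})$. Finally, $KZ=\sum_jc_jH_j$, so $\mathbb E|Z-h/K|\le\Delta+\bar d^{-1/2}$. This implies Eq.~(\ref{eq:attain}).
\end{proof}

\begin{proof}[Proof of Result~\ref{res:weak}]
By Eq.~(\ref{eq:Ibound}) and dominated convergence, as $h\to0$,
\begin{equation}\label{eq:Fsmall}
\frac{F(h)}h=\int\ln_+(L/h)\,\sigma(dL)+g(0)\big(\tfrac32+\ln2\big)+o(1).
\end{equation}
Since $\int\ln_+L\,\sigma(dL)<\infty$, the integral is $[g(0)+o(1)]\ln(1/h)$. When $\ln\ell$ is finite it is $g(0)\ln(\ell/h)+o(1)$. Both claims follow from $F(h_*)/h_*=1/K$ and $h_*\le K\to0$.
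\end{proof}

\subsection{Stability}

We now prove Result~\ref{res:stab}, writing $h=h_*$ and $m=m(\omega/h)$. Mirollo and Strogatz~\cite{MS} carried out the corresponding analysis without lags.

At each frequency, the stationary law of $e^{i\varphi}$ is a point mass or a Poisson kernel. Any field $H(t)$ preserves this form, and the mean of $e^{i\varphi}$ obeys $\dot z=i\omega z+\frac12(H-\bar Hz^2)$~\cite{OA,Marvel}. Put $H=h+\eta_1+i\eta_2$, $z=S(\omega/h)+e^{i\alpha_*}Y$, and $\kappa=hS(\omega/h)-i\omega$. For locked oscillators $\kappa=\sqrt{h^2-\omega^2}$. For drifting ones $\kappa=-i\nu\sgn\omega$, where $\nu=\sqrt{\omega^2-h^2}$. Using $1-S^2=-2i\omega S/h$ and $1+S^2=2\kappa S/h$, we find to first order
\[
\dot Y=-\kappa Y+\frac{im}{h}(\kappa\eta_2-\omega\eta_1).
\]
The field perturbation is $K\int Yg\,d\omega$ with $Y(0)=0$, plus a term $b_1+ib_2$ due to the perturbation of the initial distribution. The latter perturbation need not have the Poisson form. It is carried by the unperturbed flow, so $b_1$ and $b_2$ are bounded. Because $\kappa(-\omega)=\overline{\kappa(\omega)}$, amplitude and phase decouple:
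\[
\eta_l(t)=b_l(t)+K\int_0^t\chi_l(t-t')\,\eta_l(t')\,dt',\qquad l=1,2 .
\]
The kernels are real and bounded, with Laplace transforms
\begin{equation}
\hat\chi_1(s)=\frac2h\int_h^\infty\frac{m\,\omega\nu}{s^2+\nu^2}\,g\,d\omega,\qquad
\hat\chi_2(s)=\frac1h\int\frac{m\,\kappa}{s+\kappa}\,g\,d\omega .
\end{equation}
By the Paley--Wiener theorem for Volterra equations~\cite{GLS}, $\eta_l=O(e^{\epsilon t})$ for every $\epsilon>0$, provided that $K\hat\chi_l(s)\ne1$ whenever $\re s>0$.

For the phase, Eq.~(\ref{eq:gap}) gives
\[
1-K\hat\chi_2(s)=\frac{Ks}{h}\int\frac{m\,g}{s+\kappa}\,d\omega .
\]
The integral has positive real part because $\re\kappa\ge0$, so there is no root with $\re s>0$. The factor $s$ corresponds to a common rotation of all phases.

For the amplitude, $\hat\chi_1=0$ if no oscillator drifts. Otherwise $\hat\chi_1(s)$ is real only when $s^2$ is real, so only $s>0$ has to be examined. There we use $m'(x)=-m(x)/\sqrt{x^2-1}$ for $x>1$, and integrate by parts on each rectangle in Eq.~(\ref{eq:layer}):
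\[
\hat\chi_1(s)\le-2\int_1^\infty x\,m'(x)\,g(hx)\,dx
=\int\Big[I(L/h)-\frac{2L}{h}\,m(L/h)\Big]\sigma(dL)<\frac1K .
\]
This proves spectral stability.

Linearizing about $z=0$ instead gives, for odd lags, the dispersion relation $D(s)=1$, where
\begin{equation}\label{eq:D}
D(s)=\frac K2\int\frac{s\cos\alpha+\omega\sin\alpha}{s^2+\omega^2}\,g\,d\omega,\qquad
D(0^+)=\frac K2\Big[\pi g(0)+\int\frac{\sin\alpha}{\omega}\,g\,d\omega\Big].
\end{equation}
The formula for $D(0^+)$ holds whenever $\alpha(\omega)/\omega$ is bounded. For the lags (\ref{eq:lag}),
\[
D(0^+)=K\int\Big[\frac\pi2+\min(L/h,1)+\ln_+(L/h)\Big]\sigma(dL).
\]
The bracket exceeds $I(L/h)$. For $L\le h$ this is immediate, and for $L>h$ it follows from Eq.~(\ref{eq:Ibound}) and $\pi/2+1>3/2+\ln2$. Hence $D(0^+)>1$. Since $D(\infty)=0$, there is a real root $s>0$, and incoherence is unstable. \qed

\section{Applications}\label{sec:application}

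The first example is the Lorentzian density $g=1/[\pi(1+\omega^2)]$. The substitution $\omega=h\cosh s$ in the drifting part of $F$ gives
\begin{equation}
F(h)=\frac2\pi\Big\{\arctan h+\frac1h\Big[\sqrt{1+h^2}\,\operatorname{arsinh}\frac1h-\ln\frac{2\sqrt{1+h^2}}{h}\Big]\Big\}.
\end{equation}
It follows that
\[
R_*\simeq\frac{2e^{3/2}}{K}\,e^{-\pi/K}\quad(K\to0),\qquad 1-R_*\simeq\frac{2\ln2}{\pi K}\quad(K\to\infty).
\]
Without lags, the synchronized branch is $R=\sqrt{1-2/K}$ for $K>2$~\cite{Kuramoto}. Optimal modulation thus removes the threshold $K=2$, and at strong coupling it multiplies the deficit $1-R$ by $2\ln2/\pi\approx0.44$. No lags do better.

In particular, $R=1$ is impossible at finite $K$ for this density. The analytic calculation in Ref.~\cite{Fan} reaches $R=1$ at $K=1/\beta$ because it continues $\arcsin(\beta\omega)$ to $|\omega|>1/\beta$, where it is not a real lag. This does not affect the simulations of that paper, which use a truncated density.

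The second example is that truncated density, $g=1/[2(1+\omega^2)\arctan2]$ for $|\omega|<2$. Here $R_*=1$ exactly when $K\ge2$. Consider half of this coupling, $K=1$. The inequality $m(x)\ge1/(2x)$ for $x\ge1$ gives
\begin{equation}\label{eq:example}
F(2/3)\ge\frac{\arctan(2/3)+\frac16\ln(13/5)}{\arctan2}>0.67>\frac23 .
\end{equation}
Since $F(h)/h$ is decreasing, $R_*>2/3$ at $K=1$.

\section{Partial phase modulation and comparison with the arcsine rule}\label{sec:partial}

In practice the lags may be limited in size, and only some nodes may be accessible. Fix $A\in(0,\pi/2]$ and $p\in(0,1]$, and require
\begin{equation}\label{eq:budget}
|\alpha_j|\le A,\qquad\sum_{j:\,\alpha_j\ne0}c_j\le p+o(1).
\end{equation}
Define
\[
M_A(x)=\max_{|\alpha|\le A}\re[e^{-i\alpha}S(x)]=m(x)\cos\big[(|\arg S(x)|-A)_+\big],\qquad M_0(x)=\re S(x).
\]
Both functions are nonnegative, even, and nonincreasing in $|x|$. The gain from modulating one oscillator is $G=M_A-M_0$. For $x=\sin\gamma\in[0,1]$ it equals $\cos[(\gamma-A)_+]-\cos\gamma$, which increases strictly from $0$ to $\sin A$. For $x\ge1$ it equals $m(x)\sin A$, which decreases strictly to $0$.

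For each $h>0$ we can therefore choose $\tau\ge0$ so that the band $B_h=\{\omega:G(\omega/h)>\tau\}$ has probability $p$ under $g$. This band maximizes $\int_BG(\omega/h)\,g\,d\omega$ over all sets $B$ of probability at most $p$. Put
\begin{equation}\label{eq:FAp}
F_{A,p}(h)=\int M_0(\omega/h)\,g\,d\omega+\int_{B_h}G(\omega/h)\,g\,d\omega .
\end{equation}

\begin{result}[constrained optimum]\label{res:partial}
For every $K>0$, the equation $h=KF_{A,p}(h)$ has a largest positive root $h_{A,p}$. Under the constraints (\ref{eq:budget}), both parts of Result~\ref{res:main} hold with $R_*$ replaced by $R_{A,p}=h_{A,p}/K$. In part (b) one takes $h=h_{A,p}$, and the lag is $\arg S(\omega/h)$ clipped to $[-A,A]$ for $\omega\in B_h$, and zero otherwise. As $K\to0$,
\begin{equation}\label{eq:weakAp}
K\ln R_{A,p}\longrightarrow-\frac1{g(0)\sin A}.
\end{equation}
\end{result}

\begin{proof}
The function $F_{A,p}$ is at most one. It is continuous, being the supremum over $B$ of an equicontinuous family. Comparing $B_h$ with $[-\delta,\delta]$, where $h<\delta\le p/[2g(0)]$, and using $M_A\le m\sin A$ for $|x|\ge1$, we obtain
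\[
g(\delta)\sin A\,\ln(\delta/h)\le\frac{F_{A,p}(h)}h\le2g(0)+\sin A\,\frac{F(h)}h .
\]
Since $\delta$ is arbitrarily small, Eq.~(\ref{eq:Fsmall}) gives $F_{A,p}(h)/h=[g(0)\sin A+o(1)]\ln(1/h)$ as $h\to0$. This proves both the existence of the root and Eq.~(\ref{eq:weakAp}).

The stated lags are odd and satisfy Eq.~(\ref{eq:sc}), so the proof of part (b) applies. When $\bar d\to\infty$, the weight of the modulated nodes tends to $p$ in probability.

For part (a), take a limit as in Lemma~\ref{lem:limit}, and let $\tau$ be the level that belongs to its value of $h$. The set $\{\alpha\ne0\}$ is open, so $\mu\{\alpha\ne0\}\le p$. The function
\[
\Phi(v)=\max\Big\{\re v,\ \max_{|\alpha|\le A}\re(e^{-i\alpha}v)-\tau\Big\}
\]
satisfies the hypotheses of Lemma~\ref{lem:major}, with $M=\max(M_0,M_A-\tau)=M_0+(G-\tau)_+$. Since $\cos\alpha\ge0$, Eq.~(\ref{eq:dom}) gives
\[
\re(e^{-i\alpha}w/h)\le\re[e^{-i\alpha}u(\omega)/h]\le\Phi\big(u(\omega)/h\big)+\tau\mathbf 1_{\{\alpha\ne0\}} .
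\]
Integrating, we find $h/K\le\int M(\omega/h)\,g\,d\omega+\tau p=F_{A,p}(h)$. By continuity and $F_{A,p}\le1$, this forces $h\le h_{A,p}$.
\end{proof}

Arbitrarily small lags on an arbitrarily small fraction of the nodes thus support a coherent state at every $K>0$, and the exponent in Eq.~(\ref{eq:weakAp}) does not depend on $p$. The best nodes to modulate form a band around the locking edge $|\omega|=KR$. Reference~\cite{Fan} selects the nodes in descending order of frequency. Taking the largest $|\omega|$ agrees with the optimal choice only when the band reaches the ends of the frequency distribution.

We finally determine the threshold of the arcsine rule of Ref.~\cite{Fan}, for the densities on which that rule is defined.

\begin{result}[threshold of the arcsine rule]\label{res:arcsine}
Let $\beta>0$, let $g$ vanish outside $[-1/\beta,1/\beta]$, and take $\alpha_j=\arcsin(\beta\omega_j)$. Put
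\begin{equation}
K_0=\frac{2}{\pi g(0)+\beta}.
\end{equation}
If $K<K_0$, then on expanding networks $\sup_{\theta(0)}\sup_{T\ge T_N}R_T\to0$ in probability, for every $T_N\to\infty$. If $K>K_0$, the incoherent state of the continuum limit is linearly unstable.
\end{result}

\begin{proof}
Equation~(\ref{eq:D}) gives $D(0^+)=K/K_0$, which proves the second claim. If the first claim fails, Lemma~\ref{lem:limit} provides $h>0$ and $u\in\mathcal U_h$ with
\begin{equation}\label{eq:arc}
\frac{h^2}K\le\int\big[\re u(\omega)+\beta\omega\im u(\omega)\big]g(\omega)\,d\omega .
\end{equation}
Equation~(\ref{eq:class}) implies $\re u\ge0$ and $|u|\le h^2/(2y)$. By the Herglotz theorem, $u(\lambda)=\int i(\lambda-\xi)^{-1}\rho(d\xi)$ for a positive measure $\rho$ of mass at most $h^2/2$. Hence $\int g(x)\re u(x+iy)\,dx\le\pi g(0)h^2/2$. Next, for all real $\xi$,
\[
\int_{-L}^L\frac{x(x-\xi)\,dx}{(x-\xi)^2+y^2}\le2L+\frac\xi2\ln\frac{(L-\xi)^2+y^2}{(L+\xi)^2+y^2}\le2L .
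\]
Integration against $\rho$ and $\sigma$ gives $\int xg(x)\im u(x+iy)\,dx\le h^2/2$. Letting $y\to0$ by bounded convergence, we see that Eq.~(\ref{eq:arc}) requires $K\ge K_0$.
\end{proof}

For the truncated Lorentzian density, $\beta\le1/2$ and so $K_0\ge2/[\pi/(2\arctan2)+1/2]\approx1.04$. At $K=1$ the arcsine rule therefore gives $R_T\to0$ for every admissible $\beta$ and every initial condition. On the same networks, with the same frequencies and coupling, the optimal lags give $R_*>2/3$ by Eq.~(\ref{eq:example}).

\section{Discussion}\label{sec:discussion}

We have determined the largest order parameter that constant node lags can produce on large expanding networks, together with lags that produce it. Earlier compensation schemes are recovered when the coupling can lock every oscillator. Below that coupling, the optimal lags also align the drifting oscillators, whose logarithmically large response removes the threshold. Equation~(\ref{eq:gap}) thus provides a benchmark for any other way of choosing node lags in this setting, including numerical optimization.

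The results have limits. The upper bound holds for all initial conditions and arbitrarily long times, but it requires expansion. The construction needs only a large mean degree, so it also applies to small-world networks, where we do not claim that it is optimal. The optimum is attained from prepared initial phases, in the usual thermodynamic sense: at finite size, Eq.~(\ref{eq:attain}) controls times up to order $\ln\bar d$. Our stability result is linear and concerns the unconstrained optimum. We have not proved that this state attracts random initial phases or that it persists forever in a finite network.

It would be interesting to know how much more can be gained from lags that depend on the link, from feedback, or from true time delays. Each of these changes the balance (\ref{eq:balance}) on which our bound rests.

\end{document}
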